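\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Rel}{\mathscr{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\mathrm{d}\mathbf{x}}
\newcommand{\w}{\wedge}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
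\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\sG}{\widetilde{\mathrm{G}}_2}
\newcommand{\HdR}{H_{\mathrm{dR}}}

\title[Relative $h$-principles by inflation]{The relative $h$-principle for closed forms of codegree three\\ and for closed 3-forms in dimensions eight and nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves the relative $h$-principle for closed $(n-3)$-forms on $n$-manifolds, $n\ge 6$, subject to an arbitrary open $\SL(n;\R)$-invariant condition. The same is proved for 3-forms in dimension 8 and, for $\GL_+(9;\R)$-invariant conditions, for 3-forms in dimension 9. Mayther's theorem on $\SL(3;\R)^2$ 3-forms is the case of one orbit in dimension 6. It follows that all stable 3- and 5-forms in dimension 8 satisfy the relative $h$-principle, which leaves $\Gtwo$ 3-forms as the only undecided class of stable forms. It also follows that Hitchin's volume form can be prescribed together with the cohomology class. The proof shows that the relative $h$-principle is equivalent to a model problem on the product of a cube and a torus, termed inflation.
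\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the question of which open conditions on closed differential forms satisfy the relative $h$-principle. The question has mostly been studied for stable forms, that is, forms whose $\GL_+(n;\R)$-orbit is open \cite{Hit}. The $h$-principle was established by McDuff for stable 2-forms in odd dimensions \cite{McD}, by Crowley and Nordstr\"om for $\Gtwo$ 4-forms \cite{CN} and by Donaldson for $\SL(3;\CC)$ 3-forms \cite{Don}. Mayther \cite{May1} showed that it holds whenever the associated relation is ample along every hyperplane, and so added stable $(n-2)$-forms and $\sG$ 3- and 4-forms to the list. In \cite{May2} he treated $\SL(3;\R)^2$ 3-forms, whose relation is not ample, using the convex integration with avoidance of Mart\'inez-Aguinaga and del Pino \cite{MAdP}. Here I extend the theorem of \cite{May2} from one orbit to all open $\SL(n;\R)$-invariant conditions, and from dimension 6 to all higher dimensions.

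Let $M$ be an $n$-manifold and let $D^q$ be the closed $q$-disc, $q\ge0$. A \emph{relation} on $p$-forms is an open subset $\Rel\subseteq D^q\times\Lambda^pT^*M$. Its fibre over $(s,z)\in D^q\times M$ is written $\Rel_{(s,z)}\subseteq\Lambda^pT_z^*M$. Roughly, $\Rel$ satisfies the relative $h$-principle if every $D^q$-family of $p$-forms in $\Rel$ can be deformed within $\Rel$ to a family of closed forms in prescribed cohomology classes, with no change where the problem is already solved. Definition \ref{hP} gives the precise statement, which is that of \cite{May1,May2}. The main result is as follows.

\begin{Thm}\label{main}
Let $\Rel$ be a relation on $p$-forms on an $n$-manifold $M$, each fibre $\Rel_{(s,z)}$ of which is invariant under $\SL(T_zM)$. Suppose that one of the following holds:
\begin{enumerate}
\item $p\ge3$ and $1\le n-p\le3$;
\item $(n,p)=(7,3)$ and $\Rel$ contains no definite (i.e.\ $\Gtwo$) 3-form, for either orientation;
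\item $(n,p)=(8,3)$;
\item $(n,p)=(9,3)$ and each fibre is invariant under $\GL_+(T_zM)$.
\end{enumerate}
Then $\Rel$ satisfies the relative $h$-principle.
\end{Thm}

Taking $(n,p)=(6,3)$ and the orbit of $\theta^{123}+\theta^{456}$ in (1) gives \cite[Thm.\ 1.1]{May2}. No stability is assumed in Theorem \ref{main}, and for $n\ge9$ there are no stable forms of degree $3$ or $n-3$. Case (1) cannot be extended to $p=2$ or to $n-p=4$: the condition $\sigma\w\sigma\ne0$ on 2-forms on the 4-torus, or on 4-forms on the 8-torus, has constant solutions but no exact ones.

Given $\sigma_0\in\Lambda^p(\R^n)^*$, a $\sigma_0$-form on an oriented manifold is a form which equals $\sigma_0$ in some oriented basis of each tangent space. Comparing Theorem \ref{main} with the list of stable forms in \S\ref{stable} yields:

\begin{Thm}\label{stablethm}
Let $\sigma_0$ be a stable $p$-form on $\R^n$, with $3\le p\le n-1$, other than a definite 3-form on $\R^7$. Then $\sigma_0$-forms satisfy the relative $h$-principle. In particular, this holds for the stable 3-forms and 5-forms in dimension 8, of each of the types $\operatorname{PSU}(3)$, $\operatorname{PSU}(2,1)$ and $\SL(3;\R)$.
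\end{Thm}

To my knowledge, the 8-dimensional cases are new. They show, for instance, that on an 8-manifold with a $\operatorname{PSU}(3)$-structure every degree 3 cohomology class, including zero, contains a closed $\operatorname{PSU}(3)$ 3-form. The stable forms of positive degree outside the range $3\le p\le n-1$ are McDuff's 2-forms, together with 1-forms, symplectic forms and volume forms, for which the $h$-principle fails in the zero class of a torus. So only $\Gtwo$ 3-forms remain. I do not settle that case.

Since Theorem \ref{main} requires only $\SL$-invariance, it also gives new information about the orbits treated previously, including that of \cite{May2}. If the stabiliser of a stable form $\sigma_0$ in $\GL_+(n;\R)$ lies in $\SL(n;\R)$, then each $\sigma_0$-form $\sigma$ determines a volume form $\vol_\sigma$. On a closed manifold, $\mathcal{H}(\sigma)=\int_M\vol_\sigma$ is the Hitchin functional.

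\begin{Thm}\label{volthm}
Let $\sigma_0$ be as in Theorem \ref{stablethm}, with stabiliser contained in $\SL(n;\R)$, and let $M$ be an oriented $n$-manifold.
\begin{enumerate}
\item For every $\varepsilon>0$, the homotopy $F_t$ in the relative $h$-principle can be chosen so that $|\vol_{F_t(s)}/\vol_{F_0(s)}-1|<\varepsilon$ on $M$ for all $s$ and $t$.
\item Suppose $M$ is closed and connected. Let $\alpha\in\HdR^p(M)$ and let $\mu$ be a positive volume form. Then every $\sigma_0$-form is homotopic to a closed $\sigma_0$-form $\sigma$ with
\[
[\sigma]=\alpha\quad\text{and}\quad\vol_\sigma=\mu.
\]
Moreover, $\mathcal{H}$ maps each path component of the space of closed $\sigma_0$-forms in $\alpha$ onto $(0,\infty)$.
\end{enumerate}
\end{Thm}

Previously, $\mathcal{H}$ was known to be unbounded above whenever the relative $h$-principle holds \cite{May1,May2}, and to have infimum zero for $\Gtwo$ and $\sG$ forms \cite{May3}.

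The proof of Theorem \ref{main} does not use avoidance. The difficulty addressed in \cite{May2} is that correcting a form along one hyperplane can destroy ampleness along the next, so that the interaction between hyperplanes has to be analysed. Instead, I write the error to be corrected as a sum of \emph{decomposable} forms $f\,\dd x^1\w\dots\w\dd x^p$. Up to exact and small terms, such a form can be concentrated in thin tubes around the planes $x=\text{const}$. Different local corrections can then be placed in disjoint tubes, where they do not interact. This reduces the $h$-principle to a problem on a single tube, and the reduction is an equivalence (Theorem \ref{criterion}). In \S\S\ref{constructing}--\ref{reducing}, the tube problem is shown to require ampleness only along hyperplanes on which the form is stable. This ampleness is proved in \S\ref{ampleness}.

Several ingredients are borrowed. Adding large Thom forms along submanifolds, and the name `inflation', come from symplectic topology \cite{LM}. Inserting rescaled periodic copies of a model is standard in the calculus of variations. Lemma \ref{corrugation} is Gromov's one-dimensional convex integration, and Lemma \ref{propagation} is in the spirit of his convex hull extensions \cite{Gro}. The sets $\NN(\tau)$, and the idea of studying them through the stabiliser of $\tau$, are from \cite{May1}. The averaging in Lemma \ref{averaging} is familiar from the theory of invariant convex cones \cite{Vin}.

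\section{Preliminaries}

\subsection{The relative $h$-principle}

Manifolds are smooth, second countable and without boundary. The space $\Omega^p(M)$ carries the compact-open $C^\infty$ topology and $\HdR^p(M)$ the quotient topology. A \emph{section} of a relation $\Rel$ is a continuous map $F:D^q\to\Omega^p(M)$ whose value $F(s,z)$ lies in $\Rel_{(s,z)}$ for all $(s,z)$.

\begin{Defn}\label{hP}
Consider a closed set $A\subseteq M$, a continuous map $\alpha:D^q\to\HdR^p(M)$ and a section $F_0$ of $\Rel$ such that:
\begin{enumerate}
\item for $s\in\partial D^q$, the form $F_0(s)$ is closed and represents $\alpha(s)$;
\item there is an open set $O\supseteq A$ such that, for all $s$, the form $F_0(s)|_O$ is closed and represents $\alpha(s)|_O$.
\end{enumerate}
Then $\Rel$ satisfies the \emph{relative $h$-principle} if, for all such data, there is a homotopy $(F_t)_{t\in[0,1]}$ of sections of $\Rel$, constant over $\partial D^q$ and on a neighbourhood of $A$, such that each $F_1(s)$ is closed and represents $\alpha(s)$.
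\end{Defn}

An open $\GL_+(n;\R)$-invariant set $U\subseteq\Lambda^p(\R^n)^*$ defines a relation for every $q$ and every oriented $n$-manifold. If all these relations satisfy the relative $h$-principle, say that $U$-forms do. When $U$ is the orbit of $\sigma_0$, this is the meaning of Theorem \ref{stablethm}.

\begin{Lem}\label{error}
Given $A$, $\alpha$ and $F_0$ as above, there is a continuous map $E:D^q\to\Omega^p(M)$, vanishing over $\partial D^q$ and on a neighbourhood of $A$, such that each $F_0(s)+E(s)$ is closed and represents $\alpha(s)$.
\end{Lem}

\begin{proof}
On any manifold there are continuous linear maps which assign a closed representative to each cohomology class and a primitive to each exact form \cite[Thm.\ 1.5]{May1}. So choose, continuously in $s$, representatives $a(s)$ of $\alpha(s)$ and primitives $\eta(s)$ of $(F_0(s)-a(s))|_O$. Let $\chi$ be a function supported in $O$ and equal to 1 near $A$. Then $E'=a+\dd(\chi\eta)-F_0$ has the required properties, except that for $s\in\partial D^q$ the form $E'(s)$ is exact rather than zero. Put $E(s)=E'(s)-|s|E'(s/|s|)$ for $s\neq0$ and $E(0)=E'(0)$.
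\end{proof}

\subsection{Stable forms}\label{stable}

Write $e_i$ for the standard basis of $\R^m$, $\theta^i$ for the dual basis and $\theta^{ij\dots k}=\theta^i\w\theta^j\w\dots\w\theta^k$. The \emph{kernel} and \emph{rank} of a form $\tau$ are those of the linear map $X\mapsto X\hk\tau$.

A form $\tau\in\Lambda^p(\R^m)^*$ is stable if and only if $\mathfrak{gl}(m;\R)\cdot\tau=\Lambda^p(\R^m)^*$, so the non-stable forms constitute a real algebraic set. Hence \emph{if an affine subspace contains one stable form, then stable forms are dense in it}. The components of the set of stable forms are $\GL_+(m;\R)$-orbits.

I use the following classical facts; see \cite{Hit,LPV,May1} and the references given below. For $1\le p\le m$, stable $p$-forms on $\R^m$ exist precisely when $\min(p,m-p)\le2$, or when $\min(p,m-p)=3$ and $m\le8$. Up to the action of $\GL(m;\R)$, those needed here are as follows.

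\begin{enumerate}
\item[(S1)] If $m=p$ or $m=p+1$, every non-zero $p$-form is stable and equivalent to $\theta^{1\dots p}$.

\item[(S2)] Let $m=p+2\ge5$ and $\omega=\theta^{12}+\dots+\theta^{2k-1,2k}$. The stable forms are $\pm\omega^{k-1}$ if $m=2k$, and $\theta^{m}\w\omega^{k-1}$ if $m=2k+1$. A 3-form on $\R^5$ is stable if and only if its kernel is zero.

\item[(S3)] The stable 3-forms on $\R^6$ are $\theta^{123}+\theta^{456}$ and $\operatorname{Re}\Upsilon$, where $\Upsilon$ is the standard complex volume form on $\CC^3$. The only other 3-form with zero kernel is $\theta^{123}+\theta^{145}+\theta^{246}$ \cite[Appendix]{Bry2}.

\item[(S4)] A stable 3-form $\tau$ on $\R^7$ is either \emph{definite}, with stabiliser $\Gtwo$, or \emph{split}, with stabiliser $\sG$ \cite{Bry1}. The form $\theta^{123}+\theta^{456}+\theta^7\w(\theta^{14}+\theta^{25}+\theta^{36})$ is split. If $h$ is a definite real $(1,1)$-form on $\CC^3$, then $\theta^7\w h+\operatorname{Re}\Upsilon$ is definite. If $\tau$ is definite, then $X\hk\tau$ has rank 6 for all $X\ne0$, and $\Lambda^2(\R^7)^*/\{X\hk\tau\}$ is the irreducible $\Gtwo$-module $\mathfrak{g}_2$.

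\item[(S5)] The stable 3-forms on $\R^8$ are the Cartan forms $\langle[X,Y],Z\rangle$ of $\mathfrak{su}(3)$, $\mathfrak{su}(2,1)$ and $\mathfrak{sl}(3;\R)$, where $\langle\,,\rangle$ is the Killing form \cite{Djo,LPV}. There is a polynomial $P$ on $\Lambda^3(\R^8)^*$ which is non-zero exactly on the stable forms and satisfies $P(g^*\sigma)=(\det g)^6P(\sigma)$ \cite{SK}.
\end{enumerate}

\begin{Lem}\label{extension}
Let $V$ be a vector space which admits stable $p$-forms. Then every stable $p$-form on a subspace $V'\subseteq V$ is the restriction of a stable $p$-form on $V$.
\end{Lem}

\begin{proof}
The forms on $V$ whose restriction lies in a given open $\GL(V')$-orbit make up a non-empty open set, which therefore contains a stable form. Since every automorphism of $V'$ extends to $V$, the result follows.
\end{proof}

\section{Formulating the $h$-principle as an inflation problem}

Fix $1\le p\le n-1$. Write $\Lambda=\Lambda^p(\R^n)^*$, let $z=(x,y)$ be the coordinates on $\R^n=\R^p\times\R^{n-p}$ and put
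\[
\dx=\dd x^1\w\dots\w\dd x^p,\qquad \TT=\R/\Z,\qquad Q=(0,1)^p\times\TT^{n-p}\subset\TT^n.
\]
Forms on $\TT^n$ are identified with their coefficients, so that a $p$-form is a periodic function $\R^n\to\Lambda$. For a positive integer $N$, the notation $\beta(Nz)$ means that the coefficients are evaluated at $Nz$. Thus $\dd[\beta(Nz)]=N(\dd\beta)(Nz)$. A \emph{bump function} is a smooth function $b(x)$ with compact support in $(0,1)^p$ and integral 1.

The \emph{flux} of a closed $p$-form $\beta$ with compact support in $Q$ is
\[
\Fl(\beta)=\int_{(0,1)^p\times\{0\}}\beta.
\]
By the K\"unneth formula, flux is an isomorphism $H^p_c(Q)\to\R$, so $\beta$ is cohomologous to $\Fl(\beta)\,b\,\dx$. Since $(b-1)\dx$ is exact on $\TT^p$, it follows that
\begin{equation}\label{exact}
\beta-\Fl(\beta)\,\dx\quad\text{is exact on }\TT^n.
\end{equation}

\begin{Defn}
Let $U\subseteq\Lambda$ be open and let $\sigma\in U$. An \emph{inflation} of $\sigma$ in $U$ is a smooth family $(\beta_t)$ of closed $p$-forms, indexed by a compact interval containing $0$ and supported in a fixed compact subset of $Q$, such that $\beta_0=0$ and each $\sigma+\beta_t$ takes values in $U$. Call $\sigma$ \emph{inflatable} if for every $c\in\R$ there is an inflation $(\beta_t)_{t\in[0,1]}$ with $\Fl(\beta_1)=c$. Write $\II(U)\subseteq U$ for the set of inflatable forms.
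\end{Defn}

The first step is to make the flux depend linearly on the parameter and to shrink the support.

\begin{Lem}\label{normalise}
Let $\sigma\in\II(U)$, let $C>0$ and let $\Delta\subseteq(0,1)^p$ be a non-empty open cube. Then there is an inflation $(\beta_c)_{c\in[-C,C]}$ of $\sigma$, supported in $\Delta\times\TT^{n-p}$, with $\Fl(\beta_c)=c$ for all $c$.
\end{Lem}

\begin{proof}
First suppose $\Delta=(0,1)^p$. Let $(\eta_t)_{t\in[0,1]}$ be an inflation with $\Fl(\eta_1)=C$. Fix a smooth function $\lambda:\R\to[0,1]$ equal to 0 near $(-\infty,0]$ and to 1 near $[1,\infty)$. Divide the unit cube into $J=k^p$ cubes $\Delta_0,\dots,\Delta_{J-1}$ of side $1/k$, and for $a\in[0,1]$ define
\[
\eta'_a(z)=\eta_{\lambda(Ja-j)}(kz)\quad\text{on }\Delta_j\times\TT^{n-p}.
\]
Thus the small cubes are inflated one after another. Each $\eta'_a$ is closed, and the values of $\sigma+\eta'_a$ lie in a compact subset of $U$ which is independent of $k$. A fully inflated cube contributes $C/J$ to the flux and at most one cube is partly inflated, so $\Fl(\eta'_a)=aC+O(1/J)$ uniformly in $a$. Fix a bump function $b$. For large $k$, the forms
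\[
\beta_{aC}=\eta'_a+\big(aC-\Fl(\eta'_a)\big)\,b\,\dx
\]
therefore give an inflation indexed by $[0,C]$ with the correct flux. The same construction applies on $[-C,0]$. Both families equal $c\,b\,\dx$ for $c$ near 0, so they join smoothly.

For general $\Delta$, choose $k$ so that $\Delta$ contains a cube $\Delta_j$ of the grid of side $1/k$. Apply the first part with $k^pC$ in place of $C$, and take the form equal to $\beta_{k^pc}(kz)$ on $\Delta_j\times\TT^{n-p}$ and to zero elsewhere.
\end{proof}

The next result is the central step. It says that inflatable forms absorb any decomposable error.

\begin{Prop}\label{absorb}
Let $\Rel$ be a relation on an open set $X\subseteq\TT^n$ and let $F$ be a section of $\Rel$. Let $f:D^q\to C^\infty(X)$ be continuous, with compact support $Z\subseteq D^q\times X$, and suppose that $F(w)\in\II(\Rel_w)$ for all $w\in Z$. Then there is a continuous family of $(p-1)$-forms $\gamma_t(s)$, depending smoothly on $t\in[0,1]$ and vanishing at every point where $tf$ vanishes, such that
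\[
F+tf\,\dx+\dd\gamma_t
\]
is a section of $\Rel$ for every $t$.
\end{Prop}

\begin{proof}
Fix $C>\max|f|$, put $m=2^{n+q}$ and choose disjoint open cubes $\Delta_1,\dots,\Delta_m\subset(0,1)^p$. For each $w\in Z$ and $1\le i\le m$, Lemma \ref{normalise} gives an inflation $(\beta^{w,i}_c)_{c\in[-C,C]}$ of $F(w)$ in $\Rel_w$, supported in $\Delta_i\times\TT^{n-p}$ and with flux $c$. Let $\mathcal{K}_w\subset\Lambda$ be the set of all values of these forms, as $i$ and $c$ vary. It is compact and contains 0. As $\Rel$ is open, $w$ has an open neighbourhood $V_w$ in $D^q\times X$ such that
\[
F(w')+\mathcal{K}_w\subset\Rel_{w'}\quad\text{for all }w'\in V_w.
\]

Cover $Z$ by finitely many open sets $O_j\subseteq V_{w_j}$, each with a colour $i(j)\in\{1,\dots,m\}$, so that distinct sets of the same colour are disjoint. To obtain such a cover, take $k$ large, consider the open cubes in $\R^q\times\TT^n$ of side $\frac{3}{4k}$ centred at the points $\frac{v}{2k}$, $v\in\Z^{q+n}$, and colour them by $v$ modulo 2. Keep the cubes which meet $Z$ and intersect them with $D^q\times\TT^n$. Choose smooth functions $0\le\chi_j\le1$, compactly supported in $O_j$, with sum 1 on $Z$. Put $f_j=\chi_jf$ and $\beta^j_c=\beta^{w_j,i(j)}_c$.

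By \eqref{exact} and Hodge theory on $\TT^n$, there are smooth families of $(p-1)$-forms $\gamma^j_c$ on $\TT^n$ with $\gamma^j_0=0$ and $\dd\gamma^j_c=\beta^j_c-c\,\dx$. For a positive integer $N$, define
\[
\gamma_t(s,z)=\frac1N\sum_j\gamma^j_{tf_j(s,z)}(Nz).
\]
This vanishes wherever $tf$ does. Since $\sum_jf_j=f$,
\begin{equation}\label{key}
F+tf\,\dx+\dd\gamma_t=F+\sum_j\beta^j_{tf_j}(Nz)+\frac tN\sum_j\dd f_j\w(\partial_c\gamma^j)_{tf_j}(Nz).
\end{equation}
Outside $Z$ this equals $F$. On $Z$, the last term tends to zero uniformly as $N\to\infty$.

At any point, at most one of the terms $\beta^j_{tf_j}(Nz)$ is non-zero. Indeed, for two indices of the same colour the functions $f_j$ have disjoint supports, while for two indices of different colours the forms $\beta^j_c$ have disjoint supports. Over $Z$, the graph of $F+\sum_j\beta^j_{tf_j}(Nz)$ therefore lies in
\[
\bigcup_j\big\{(w,F(w)+\kappa)\ \big|\ w\in Z\cap\operatorname{supp}\chi_j,\ \kappa\in\mathcal{K}_{w_j}\big\}.
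\]
This is a compact subset of $\Rel$, independent of $N$ and $t$. Hence \eqref{key} is a section of $\Rel$ for all $t$ once $N$ is large.
\end{proof}

\begin{Thm}\label{criterion}~
\begin{enumerate}
\item Let $\Rel$ be a relation on $M$. Suppose that $\II(U)=U$ whenever $U\subseteq\Lambda$ is a fibre $\Rel_{(s,z)}$ expressed in a basis of $T_zM$. Then $\Rel$ satisfies the relative $h$-principle.
\item Let $U\subseteq\Lambda$ be open and $\GL_+(n;\R)$-invariant. Then $U$-forms satisfy the relative $h$-principle if and only if $\II(U)=U$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $E$ be given by Lemma \ref{error}. Take a locally finite atlas with images in $(0,1)^n\subset\TT^n$ and a subordinate partition of unity with compact supports. Expanding in coordinates expresses $E$ as a locally finite sum $E_1+E_2+\cdots$, where each $E_k$ has the form $f\,\dx$ in some chart, after permuting the coordinates, and $f$ has compact support. All the $E_k$ vanish over $\partial D^q$ and on a common neighbourhood of $A$.

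Starting from $F_0$, apply Proposition \ref{absorb} to $E_1,E_2,\dots$ in turn; its hypothesis holds for every section of $\Rel$. Perform the $k$th homotopy during the time interval $[1-2^{1-k},1-2^{-k}]$. Each compact subset of $M$ is affected by only finitely many steps, so the result is a homotopy $(F_t)_{t\in[0,1]}$ of sections of $\Rel$. It is constant over $\partial D^q$ and near $A$. Finally, $F_1(s)$ differs from $F_0(s)+E(s)$ by an exact form, so it is closed and represents $\alpha(s)$.

(2) Suppose $\II(U)=U$. In any basis, a fibre of the associated relation is either $U$ or its image under the reflection $y^1\mapsto-y^1$. This reflection preserves $Q$ and the flux, so (1) applies.

Conversely, suppose the relative $h$-principle holds, and let $\sigma\in U$ and $c\in\R$. Take $M=\TT^n$, $A=\TT^n\setminus Q$ and a bump function $b$. The case $q=0$, with $F_0=\sigma$ and $\alpha=[\sigma+c\,b\,\dx]$, gives a path of $U$-forms, equal to $\sigma$ near $A$, from $\sigma$ to a closed form in the class $\alpha$. Apply the case $q=1$ to this path, with $D^1\cong[0,1]$ and $\alpha(s)=[\sigma+sc\,b\,\dx]$. The result is a continuous path of closed $U$-forms $\sigma+\beta_s$, with $\beta_s$ supported in a fixed compact subset of $Q$, $\beta_0=0$ and $\Fl(\beta_1)=c$. Making this path stationary near its ends and mollifying in $s$ gives an inflation.
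\end{proof}

\section{Constructing inflations}\label{constructing}

Throughout this section, $U\subseteq\Lambda$ is an arbitrary open set. Put
\[
\xi=\dd x^1,\qquad\B=\ker\xi,\qquad\LL=\{x=0\}\subseteq\B,
\]
so that $\dim\B=n-1$ and $\dim\LL=n-p$. Forms on $\B$ and $\LL$ are regarded as forms on $\R^n$ via the coordinate projections. Each $\sigma\in\Lambda$ is uniquely $\xi\w\nu+\tau$, with $\nu\in\Lambda^{p-1}\B^*$ and $\tau=\sigma|_\B$. Define
\[
\NN(\tau)=\{\nu\in\Lambda^{p-1}\B^*\mid\xi\w\nu+\tau\in U\}.
\]
This open set is called \emph{ample} if each of its components has convex hull $\Lambda^{p-1}\B^*$.

\begin{Lem}\label{corrugation}
Let $\sigma=\xi\w\nu+\tau\in U$. If the component of $\NN(\tau)$ containing $\nu$ has convex hull $\Lambda^{p-1}\B^*$, then $\sigma\in\II(U)$.
\end{Lem}

\begin{proof}
Let $\Pi=\xi\w\Lambda^{p-1}\B^*$ and note that $\dx\in\Pi$. Let $W$ be the component of $(U-\sigma)\cap\Pi$ containing 0, and fix $C\in\R$. I first construct a smooth family of loops $h_a:\TT\to W$, $a\in[0,1]$, such that $h_0=0$ and $h_a$ has mean $aC\,\dx$.

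By hypothesis, $C\,\dx$ is a convex combination of finitely many points of $W$. Let $\pi:[0,1]\to W$ be a smooth path which starts at 0 and passes through these points. Choose $\delta>0$ so that $W$ contains the $2\delta$-neighbourhood of the image of $\pi$ in $\Pi$. By pausing at these points for suitable times, one obtains a smooth function $\phi:\TT\to[0,1]$, vanishing near 0, such that the mean of $\pi\circ\phi$ is within $\delta$ of $C\,\dx$. With $\lambda$ as in Lemma \ref{normalise}, put
\[
h'_a(u)=\pi\big(\lambda(ka-j)\,\phi(ku)\big)\quad\text{for }u\in\big[\tfrac jk,\tfrac{j+1}k\big],\quad j=0,\dots,k-1.
\]
For large $k$, the mean $m_a$ of $h'_a$ is within $2\delta$ of $aC\,\dx$ for all $a$. Then $h_a=h'_a+aC\,\dx-m_a$ is the required family.

The function $H(a,u)=\int_0^u(h_a(v)-aC\,\dx)\,\dd v$ is $\Pi$-valued, is periodic in $u$ and vanishes for $a=0$. Fix a non-zero smooth function $\chi:(0,1)^p\to[0,1]$ with compact support, and set
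\[
\beta_t=tC\chi(x)\,\dx+\frac1N\,\dd\Big(\frac{\partial}{\partial x^1}\hk H\big(t\chi(x),Nx^1\big)\Big).
\]
These forms are closed and supported in $\operatorname{supp}\chi\times\TT^{n-p}$, with $\beta_0=0$ and $\Fl(\beta_1)=C\int\chi$. Moreover $\beta_t=h_{t\chi(x)}(Nx^1)+O(1/N)$ uniformly, so $(\beta_t)$ is an inflation for large $N$. Since $C$ was arbitrary, $\sigma$ is inflatable.
\end{proof}

Proposition \ref{absorb} can be applied on $Q$ itself. This allows inflatability to pass from one form to another.

\begin{Lem}\label{propagation}
Let $\sigma\in U$ and let $\eta$ be a $(p-1)$-form with compact support in $Q$ such that $\sigma+t\,\dd\eta$ takes values in $U$ for all $t\in[0,1]$. Suppose that $\sigma+\dd\eta$ takes values in $\II(U)$ on $\Delta\times\TT^{n-p}$, for some non-empty open cube $\Delta\subseteq(0,1)^p$. Then $\sigma\in\II(U)$.
\end{Lem}

\begin{proof}
Let $c\in\R$ and let $b$ be a bump function supported in $\Delta$. Apply Proposition \ref{absorb} with $q=0$, $X=Q$, $\Rel=Q\times U$, $F=\sigma+\dd\eta$ and $f=c\,b(x)$. Follow the path $t\,\dd\eta$ by the path $\dd\eta+tc\,b\,\dx+\dd\gamma_t$. All these forms are closed, and the last has flux $c$. After a smooth reparametrisation, they form an inflation of $\sigma$.
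\end{proof}

For $\rho\in\Lambda^p\LL^*$, write $U_\rho=\{\sigma\in U\mid\sigma|_\LL=\rho\}$. In the next two proofs, $\chi(x)$ is a fixed function with compact support in $(0,1)^p$ which equals 1 on an open cube $\Delta$.

\begin{Lem}\label{slice}
For each $\rho\in\Lambda^p\LL^*$, the set $\II(U)\cap U_\rho$ is open and closed in $U_\rho$.
\end{Lem}

\begin{proof}
Let $\sigma,\sigma'\in U_\rho$. Since $\sigma'-\sigma$ vanishes on $\LL$, one can write $\sigma'-\sigma=\sum_i\dd x^i\w\nu_i$, with constant forms $\nu_i$ depending linearly on $\sigma'-\sigma$. Put $\eta=\chi(x)\sum_ix^i\nu_i$. Then $\sigma+\dd\eta=\sigma'$ on $\Delta\times\TT^{n-p}$, and $|\dd\eta|\le C_0|\sigma'-\sigma|$ everywhere, for a constant $C_0$ independent of $\sigma$ and $\sigma'$. So if $U$ contains the closed ball of radius $C_0|\sigma'-\sigma|$ about $\sigma$, and $\sigma'\in\II(U)$, then $\sigma\in\II(U)$ by Lemma \ref{propagation}. The condition on the ball holds for all pairs $\sigma,\sigma'$ in a small neighbourhood of any given point of $U_\rho$. Thus membership of $\II(U)$ is locally constant on $U_\rho$.
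\end{proof}

\begin{Lem}\label{rank}
Let $p=3$ and $n\ge8$. If $U_\rho\subseteq\II(U)$ for every $\rho\in\Lambda^3\LL^*$ with zero kernel, then $\II(U)=U$.
\end{Lem}

\begin{proof}
I show that $U_\rho\subseteq\II(U)$ by downward induction on the rank of $\rho$. The case of rank $\dim\LL$ is the hypothesis. Otherwise, choose $Y\in\ker\rho$ and a coordinate $y^i$ with $\dd y^i(Y)=1$. Put $\LL'=\LL\cap\ker\dd y^i$ and identify forms on $\LL'$ with forms on $\LL$ annihilated by $Y$. The form $\rho$ is one of these.

The subspace $V=\{X\hk\rho\mid X\in\LL'\}$ of $\Lambda^2(\LL')^*$ has dimension $\operatorname{rank}\rho\le\dim\LL'$. As $\dim\LL'\ge4$, its codimension is at least 2. Choose $\mu_1,\mu_2\in\Lambda^2(\LL')^*$ linearly independent modulo $V$. For any non-zero $\mu$ in their span, the map
\[
\LL\to\Lambda^2(\LL')^*,\qquad X\mapsto\big(X\hk(\rho+\dd y^i\w\mu)\big)\big|_{\LL'}
\]
has image $V\oplus\R\mu$. Hence $\rho+\dd y^i\w\mu$ has greater rank than $\rho$.

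Now let $\sigma\in U_\rho$ and put
\[
\eta=\frac{\varepsilon}{2\pi}\,\chi(x)\big(\sin(2\pi y^i)\,\mu_1-\cos(2\pi y^i)\,\mu_2\big).
\]
For small $\varepsilon>0$, the forms $\sigma+t\,\dd\eta$ take values in $U$. On $\Delta\times\TT^{n-3}$ one has $\dd\eta=\varepsilon\,\dd y^i\w(\cos(2\pi y^i)\mu_1+\sin(2\pi y^i)\mu_2)$, so by induction $\sigma+\dd\eta$ takes values in $\II(U)$ there. Lemma \ref{propagation} gives $\sigma\in\II(U)$.
\end{proof}

\begin{Rk}
If $2p>n$, then $\Lambda^p\LL^*=0$ and Lemma \ref{slice} applies to the whole of $U$. So for a connected, open, $\GL_+(n;\R)$-invariant set $U$ in these degrees, the relative $h$-principle holds as soon as \emph{one} set $\NN(\tau)$ is non-empty and ample. The criterion of \cite[Thm.\ 1.4]{May1} requires ampleness for every $\tau$.
\end{Rk}

\section{Reducing Theorem \ref{main} to stable hyperplanes}\label{reducing}

From now on, $(n,p)$ is as in Theorem \ref{main} and $U\subseteq\Lambda$ is a fibre of $\Rel$ expressed in an arbitrary basis. Thus $U$ is open and $\SL(n;\R)$-invariant. In case (2) it contains no definite form, and in case (4) it is $\GL_+(9;\R)$-invariant. By Theorem \ref{criterion}(1), it suffices to prove that $\II(U)=U$. The invariance of $U$ enters only through the following result, which is proved in \S\ref{ampleness}.

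\begin{Prop}\label{ample}
If $\tau\in\Lambda^p\B^*$ is stable, then $\NN(\tau)$ is ample.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{ample}]
Call $\rho\in\Lambda^p\LL^*$ \emph{extendable} if it is the restriction of a stable form on $\B$. I claim that $U_\rho\subseteq\II(U)$ for such $\rho$. Indeed, let $\sigma=\xi\w\nu+\tau\in U_\rho$. The affine space of forms on $\B$ which restrict to $\rho$ contains a stable form, so it contains stable forms $\tau_k$ converging to $\tau$. For large $k$, the form $\xi\w\nu+\tau_k$ lies in $U_\rho$, and it is inflatable by Proposition \ref{ample} and Lemma \ref{corrugation}. By Lemma \ref{slice}, $\sigma$ is inflatable too. It remains to find enough extendable forms.

\emph{Case (1) with $(n,p)\ne(6,3)$.} Here $\dim\LL<p$, so $\rho=0$. This is extendable, since $\B$ admits stable forms by (S1) and (S2).

\emph{The cases $(n,p)=(6,3)$ and $(7,3)$.} Here $\dim\LL$ is 3 or 4. Every non-zero $\rho$ is stable by (S1), hence extendable by Lemma \ref{extension}. The zero form is also extendable: the stable form $\theta^{123}+\theta^{145}$ on $\R^5$ vanishes on $\langle e_2,e_3,e_4\rangle$, and the stable form $\theta^{123}+\theta^{456}$ on $\R^6$ vanishes on $\langle e_1,e_2,e_4,e_5\rangle$.

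\emph{The cases $(n,p)=(8,3)$ and $(9,3)$.} By Lemma \ref{rank}, it is enough to show that every $\rho$ with zero kernel is extendable. If $\rho$ is stable, this follows from Lemma \ref{extension}. By (S2) and (S3), the only other possibility is that $n=9$ and $\rho$ is equivalent to $\theta^{123}+\theta^{145}+\theta^{246}$. The split form in (S4) restricts on $\ker\theta^6$ to $\theta^{123}+\theta^{147}+\theta^{257}$, which is this form up to a signed permutation of the basis. So $\rho$ extends to a stable form on a 7-dimensional subspace of $\B$, and from there to a stable form on $\B$ by Lemma \ref{extension}.
\end{proof}

\section{Proposition \ref{ample}: the ampleness of $\NN(\tau)$}\label{ampleness}

Fix a stable form $\tau$ on $\B$ and a component $\NN$ of $\NN(\tau)$. A convex set other than the whole space lies in a half-space. So let $\ell$ be a linear functional on $\Lambda^{p-1}\B^*$ which is bounded below on $\NN$; the task is to show that $\ell=0$.

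Put $\mathcal{T}=\{X\hk\tau\mid X\in\B\}$. For $X\in\B$, the shear $v\mapsto v+\xi(v)X$ lies in $\SL(n;\R)$ and pulls $\xi\w\nu+\tau$ back to $\xi\w(\nu+X\hk\tau)+\tau$. Hence $\NN$ is invariant under translation by $\mathcal{T}$, and $\ell$ vanishes on $\mathcal{T}$. Likewise, $\NN$ is invariant under every connected Lie subgroup $S\subseteq\SL(\B)$ which fixes $\tau$.

\begin{Lem}\label{averaging}
Let $S$ be such a group. Suppose that $S$ has a compact subgroup $K$ such that every $K$-invariant element of $\Lambda^{p-1}\B^*$ lies in $\mathcal{T}$. Then $\ell$ is bounded on $\NN$. If in addition $S$ is semisimple without compact factors, or $U$ is $\GL_+(n;\R)$-invariant, then $\ell=0$.
\end{Lem}

\begin{proof}
Choose $C>0$ with $\ell\ge-C$ on $\NN$. For $\nu\in\NN$, consider the function $g\mapsto\ell(g^*\nu)$ on $K$. It is bounded below by $-C$. Its mean for the Haar probability measure is zero, because the $K$-average of $\nu$ lies in $\mathcal{T}$. Its $L^1$-norm is therefore at most $2C$. As $\nu$ varies, these functions lie in a fixed finite-dimensional space, so their values at the identity are bounded. Thus $\ell$ is bounded on $\NN$.

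If $U$ is $\GL_+(n;\R)$-invariant, rescaling $\xi$ shows that $\NN$ is an open cone, so $\ell=0$. Now suppose that $S$ is semisimple without compact factors. The functionals which are bounded on $\NN$ form an $S$-module, on which $\sup_\NN|\cdot|$ is an invariant norm. So $S$ maps to a compact group of automorphisms of this module, and hence acts trivially. In particular $\ell$ is $K$-invariant, and $\ell(\nu)$ equals the mean above, which is zero.
\end{proof}

By (S1)--(S5), the following table lists all the possibilities for $\tau$, except for $\tau=\operatorname{Re}\Upsilon$ when $(n,p)=(7,3)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{Case}&\dim\B&\tau&S&K\\\hline
(1)&p\text{ or }p+1&\theta^{1\dots p}&\SL(p;\R)&\SO(p)\\
(1)&p+2=2k&\pm\omega^{k-1}&\Sp(2k;\R)&\operatorname{U}(k)\\
(1)&p+2=2k+1&\theta^{2k+1}\w\omega^{k-1}&\Sp(2k;\R)&\operatorname{U}(k)\\
(2)&6&\theta^{123}+\theta^{456}&\SL(3;\R)^2&\SO(3)^2\\
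(3)&7&\text{split}&\sG&\SO(4)\\
(3)&7&\text{definite}&\Gtwo&\Gtwo\\
(4)&8&\text{Cartan form of }\mathfrak{g}&\operatorname{Int}(\mathfrak{g})&\text{maximal compact}
\end{array}
\]

\begin{Lem}\label{invariants}
In each row, every $K$-invariant element of $\Lambda^{p-1}\B^*$ lies in $\mathcal{T}$.
\end{Lem}

\begin{proof}
In the first row, $\Lambda^{p-1}\B^*$ is $\Lambda^{p-1}\R^p$ or $\Lambda^{p-1}\R^p\oplus\Lambda^{p-2}\R^p$. Since $p\ge3$, there are no non-zero invariants.

In the second row, $p-1$ is odd, so $-1\in\operatorname{U}(k)$ fixes no non-zero form. In the third row, the same element shows that an invariant form lies in $\Lambda^{2k-2}(\R^{2k})^*\cong\Lambda^2\R^{2k}$. It is therefore a multiple of $\omega^{k-1}=e_{2k+1}\hk\tau$.

In the other rows, $p-1=2$. By Schur's lemma, there is no non-zero invariant 2-form if $\B$ is a sum of pairwise inequivalent, absolutely irreducible $K$-modules. This applies to $\SO(3)^2$ on $\R^3\oplus\R^3$, to $\SO(4)$ on $\R^3\oplus\R^4$, to $\Gtwo$ on $\R^7$, to $\operatorname{PSU}(3)$ on $\mathfrak{su}(3)$ and to $\SO(3)$ on $\mathfrak{sl}(3;\R)=\R^3\oplus\R^5$. Finally, $\mathfrak{su}(2,1)=\R\oplus\mathfrak{su}(2)\oplus\CC^2$ is a sum of inequivalent irreducible $K$-modules, and $K$ acts on $\CC^2$ as $\operatorname{U}(2)$. The invariant 2-forms are then the multiples of the K\"ahler form of $\CC^2$. If $X$ spans the summand $\R$, then $X\hk\tau$ is non-zero and invariant, so it spans this line.
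\end{proof}

\begin{proof}[Proof of Proposition \ref{ample}]
Lemmas \ref{averaging} and \ref{invariants} give $\ell=0$ in the first five rows, where $S$ is semisimple without compact factors, and in the last row, where $U$ is $\GL_+(9;\R)$-invariant. Two cases remain.

\emph{Suppose $(n,p)=(7,3)$ and $\tau=\operatorname{Re}\Upsilon$.} Then $\mathcal{T}$ consists of the real parts of $(2,0)$-forms, and $\Lambda^2\B^*/\mathcal{T}$ is the space of real $(1,1)$-forms, i.e.\ of Hermitian $3\times3$ matrices $h$. The image of $\NN$ in this space is open and $\SL(3;\CC)$-invariant. Since $U$ contains no definite form, (S4) shows that this image contains no definite matrix. It therefore contains a non-degenerate indefinite matrix, and with it every Hermitian matrix of the same signature and determinant.

After a change of basis in $\operatorname{SU}(3)$, one has $\ell(h)=\sum_ia_ih_{ii}$ with $a_i\in\R$. Among the diagonal matrices with the given indefinite signature and determinant, any chosen entry can tend to either $+\infty$ or $-\infty$ while the other two tend to zero. As $\ell$ is bounded below, every $a_i$ vanishes.

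\emph{Suppose $(n,p)=(8,3)$ and $\tau$ is definite.} By Lemmas \ref{averaging} and \ref{invariants}, $\ell$ is bounded on $\NN$. The functionals bounded on $\NN$ form a submodule of the irreducible $\Gtwo$-module $(\Lambda^2\B^*/\mathcal{T})^*$. So if $\ell\ne0$, then $\NN$ is bounded modulo $\mathcal{T}$. I show that it is not.

Put $f(\nu)=P(\xi\w\nu+\tau)$, with $P$ as in (S5). Rescaling $\xi$ shows that $f$ is homogeneous of degree 6, and $f\not\equiv0$ by Lemma \ref{extension}. Let $\nu_1\in\Lambda^2\B^*$ have rank 2; then $\nu_1\notin\mathcal{T}$ by (S4). For a Cartan form $\sigma$ as in (S5) and $X\ne0$, the rank of $X\hk\sigma$ is that of $\operatorname{ad}X$. This is at least 4, because the centraliser of a non-zero element of $\mathfrak{sl}(3;\CC)$ has dimension at most 4. But the contraction of $\xi\w\nu_1+\tau$ with $\partial/\partial x^1$ is $\nu_1$. So this form is not stable, and $f(\nu_1)=0$.

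As $\NN$ is open, there is $\nu_0\in\NN$ with $f(\nu_0)\ne0$ and $\nu_0\notin\mathcal{T}+\R\nu_1$. Put $\nu_t=(1-t)\nu_0+t\nu_1$, and let $t_*\in(0,1]$ be the first zero of $f(\nu_t)$. For $0\le t<t_*$, define
\[
r_t=\big(f(\nu_0)/f(\nu_t)\big)^{1/6}\quad\text{and}\quad\psi_t=\xi\w r_t\nu_t+\tau.
\]
Then $P(\psi_t)=P(\psi_0)\ne0$. So $\psi_t$ is a path of stable forms, and $\psi_t=g_t^*\psi_0$ for some $g_t\in\GL_+(8;\R)$ with $(\det g_t)^6=1$. Hence $g_t\in\SL(8;\R)$ and $\psi_t\in U$, so that $r_t\nu_t\in\NN$. As $t\to t_*$, one has $r_t\to\infty$ and $\nu_t\to\nu_{t_*}\notin\mathcal{T}$. Thus $\NN$ is unbounded modulo $\mathcal{T}$, and $\ell=0$.
\end{proof}

Theorem \ref{main}, and with it Theorem \ref{stablethm}, is now proved.

\section{Theorem \ref{volthm}: prescribing the volume form}

\begin{proof}[Proof of Theorem \ref{volthm}]
(1) Let $\Rel_{(s,z)}$ be the set of $\sigma_0$-forms $\sigma$ on $T_zM$ with $|\vol_\sigma/\vol_{F_0(s,z)}-1|<\varepsilon$. This defines a relation with $\SL(T_zM)$-invariant fibres, and $F_0$ is a section of it. Apply Theorem \ref{main}.

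(2) Let $F$ be a $\sigma_0$-form. Since $\vol_{uF}=u^{n/p}\vol_F$ for positive functions $u$, the form $F$ is homotopic to $\sigma_0$-forms with volume forms $\frac12\mu$ and $2\mu$. By (1), with $\varepsilon=\frac12$, it is therefore homotopic to closed $\sigma_0$-forms $\sigma_\pm$ in the class $\alpha$ such that
\[
\mathcal{H}(\sigma_-)<\int_M\mu<\mathcal{H}(\sigma_+).
\]
The $h$-principle with $q=1$ joins $\sigma_-$ to $\sigma_+$ through closed $\sigma_0$-forms in $\alpha$. Some form $\sigma'$ on this path has $\mathcal{H}(\sigma')=\int_M\mu$. By Moser's theorem \cite{Mos}, two positive volume forms of equal total volume on a closed connected manifold differ by a diffeomorphism isotopic to the identity. Choose such a diffeomorphism $\varphi$ with $\varphi^*\vol_{\sigma'}=\mu$. Then $\sigma=\varphi^*\sigma'$ has the required properties.

If $F$ is itself closed and represents $\alpha$, the case $q=1$ also joins $F$ to $\sigma$ through closed $\sigma_0$-forms in $\alpha$. Since $\int_M\mu$ can be any positive number, the last assertion follows.
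\end{proof}

\end{document}
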